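# The maximal theorem for arbitrary variable exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the measurable exponents $p:\mathbb R^n\to[1,\infty]$ for which the Hardy–Littlewood maximal operator is bounded on $L^{p(\cdot)}$, and those for which it is of weak type. Neither continuity nor boundedness of $p$ is assumed. The weak type inequality is equivalent to uniform boundedness of the dilates of one convolution kernel, to Diening's averaging condition, and to explicit tests on $p$. If $\operatorname{ess\,inf}p>1$, each of these implies the strong type inequality. We deduce the exact condition on $p$ for the convolution inequality underlying variable Besov spaces. We also disprove the Diening–Hästö conjecture on weights.

## 1. Introduction

Let $p:\mathbb R^n\to[1,\infty]$ be measurable, with essential infimum $p_-$, essential supremum $p_+$ and conjugate exponent $p'$. The space $L^{p(\cdot)}$ is defined by
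$$\rho_p(f)=\int |f(x)|^{p(x)}dx,\qquad \|f\|_p=\inf\{\lambda>0:\rho_p(f/\lambda)\le1\},$$
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. Cubes are half-open, with sides parallel to the axes. We write $\langle f\rangle_Q$ for the mean of $f$ over $Q$, and $p_Q=\langle 1/p\rangle_Q^{-1}$. For a finite family $\mathcal F$ of disjoint cubes, put
$$A_{\mathcal F}f=\sum_{Q\in\mathcal F}\langle f\rangle_Q1_Q,\qquad Mf(x)=\sup_{Q\ni x}\langle |f|\rangle_Q .$$

The theory of Besov and Besov-type spaces with variable exponents [AH, YZY] rests on bounds for $M$ and for convolutions on $L^{p(\cdot)}$. These bounds are obtained by assuming that $p$ is log-Hölder continuous. The basic question is which exponents actually satisfy them.

### Previous results

*Sufficient conditions.* When $p_->1$, log-Hölder continuity of $1/p$, locally and at infinity, implies that $M$ is bounded [D1, CFN1, DHHR]. The Muckenhoupt condition $\|1_Q\|_p\|1_Q\|_{p'}\le C|Q|$ is necessary but not sufficient [DHHR, Theorem 5.3.4]. Together with $p_->1$ and Nekvinda's decay condition it is sufficient, even for unbounded $p$ [ADK].

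*Characterizations for $1<p_-\le p_+<\infty$.* Diening [D2] proved that $M$ is bounded if and only if all $A_{\mathcal F}$ are uniformly bounded; see [S] for a short proof. Further criteria are due to Lerner [L2, L3] and to Gonçalves, Oikari and Roberts [GOR]. The most recent is Lerner's integral test [L5]. All of these require $p_+<\infty$, and the case of unbounded exponents is posed as a question in [L2].

*Weak type and convolutions.* Diening's condition implies the weak type of $M$ and uniform bounds for mollifiers [DHHR, Chapter 4]. Lerner [L1] characterized the weak type for radially decreasing exponents. To my knowledge, neither property had been characterized in general, even for $1<p_-\le p_+<\infty$.

### New results

Call $\varphi$ an *admissible kernel* if it has an integrable radially decreasing majorant and, for some $z\in\mathbb R^n$, it is continuous and nonzero at both $z$ and $-z$. Put $\varphi_j=2^{jn}\varphi(2^j\,\cdot)$. The Gaussian and the indicator of the unit ball are admissible. So is every Littlewood–Paley kernel, since it is real analytic.

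For an exponent $r$ and $0<c<1$ define, with $\sup\emptyset=0$,
$$\tau_{r,c}(x)=\sup\Big\{u^{1/r_Q}:\ Q\ni x,\ \ 0<u\le |Q|^{-1},\ \ \big\langle (c\,u^{1/r_Q})^{r}\big\rangle_Q>u\Big\}.$$

**Theorem 1.** *Let $p:\mathbb R^n\to[1,\infty]$ be measurable and let $\varphi$ be an admissible kernel. The following are equivalent.*

- (a) *$M$ is of weak type: $\|t1_{\{Mf>t\}}\|_p\le C\|f\|_p$ for all $t>0$.*
- (b) *$\sup_{j\in\mathbb Z}\|\varphi_j*f\|_p\le C\|f\|_p$.*
- (c) *The operators $A_{\mathcal F}$ are uniformly bounded on $L^{p(\cdot)}$.*
- (d) *The same holds for the families $\mathcal F$ whose cubes all have the same size.*
- (e) *There is $c\in(0,1)$ such that, for each $r\in\{p,p'\}$, every finite family of disjoint cubes of the same size and of total volume $V>0$ contains a cube $Q$ with $\langle (cV^{-1/r_Q})^r\rangle_Q\le 1/V$.*
- (f) *There is $c\in(0,1)$ such that $\tau_{p,c}\in L^{p(\cdot)}$ and $\tau_{p',c}\in L^{p'(\cdot)}$.*

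*Moreover, $M$ is bounded on $L^{p(\cdot)}$ if and only if these conditions hold and $p_->1$.*

For a single cube, (e) is a form of the Muckenhoupt condition. Thus (e) shows exactly what that condition lacks.

**Corollary 2.** (i) *If $p_->1$, weak type and strong type of $M$ on $L^{p(\cdot)}$ are equivalent.*

(ii) *If $M$ is of weak type on $L^{p(\cdot)}$, then it is of weak type on $L^{p'(\cdot)}$ and bounded on $L^{\gamma p(\cdot)}$ for every $\gamma>1$.*

(iii) *Let $1<p_-\le p_+<\infty$ and let $\varphi$ be a Littlewood–Paley kernel. Then the embedding $L^{p(\cdot)}\hookrightarrow \dot B^0_{p(\cdot),\infty}$, which is (b), already implies $\|(\sum_j|\varphi_j*f|^2)^{1/2}\|_p\approx\|f\|_p$ and the boundedness of all Calderón–Zygmund operators.*

Next let $\eta_{j,m}(x)=2^{jn}(1+2^j|x|)^{-m}$. The space $\ell^{q(\cdot)}(L^{p(\cdot)})$ is defined by the modular $\sum_j\inf\{\lambda>0:\rho_p(\lambda^{-1/q}f_j)\le1\}$. The main tool of [AH, YZY], used there for log-Hölder $p$ and $q$, is
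$$\|(\eta_{j,m}*f_j)_{j\ge0}\|_{\ell^{q(\cdot)}(L^{p(\cdot)})}\le C\|(f_j)_{j\ge0}\|_{\ell^{q(\cdot)}(L^{p(\cdot)})}.\tag{1.1}$$

**Theorem 3.** *Let $p_->1$, $q_->0$ and $|1/q(x)-1/q(y)|\le C/\log\log(e^e+|x-y|^{-1})$. Then (1.1) holds for some $m>n$ if and only if, for some $N\ge0$, the operator*
$$M_Nf(x)=\sup_{Q\ni x}(1+\ell(Q))^{-N}\langle|f|\rangle_Q$$
*is bounded on $L^{p(\cdot)}$. Here $\ell(Q)$ is the side length of $Q$.*

Finally, write $w\in A_{p(\cdot)}$ if $\|w1_Q\|_p\|w^{-1}1_Q\|_{p'}\le C|Q|$ for all cubes. For log-Hölder $p$ with $1<p_-\le p_+<\infty$, this condition characterizes the inequality $\|wMf\|_p\le C\|wf\|_p$ [CDH, CFN2]. A conjecture attributed to Diening and Hästö (see [DH, CFN2]) asserts that it remains sufficient whenever $M$ is bounded on the unweighted space.

**Theorem 4.** *In every dimension there are a Lipschitz exponent $p$, with $3/2\le p\le2$ and $p(x)\to2$ at infinity, and a weight $w\in A_{p(\cdot)}$ with the following property. The operator $M$ is bounded on $L^{p(\cdot)}$, but is not even of weak type for the norm $\|wf\|_p$.*

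### Method and credits

Conditions (a), (b), (d) and (e) control only one height or one scale at a time. Adding up the heights and scales loses a power of a logarithm (Section 3). The main step is to remove this loss (Section 4). Where $p$ is small we use a growth argument in the spirit of Gehring's lemma [G]. Where $p$ is large, multiplying a function by a small constant $c$ gains the factor $c^{p}$.

For bounded exponents, the power averages of Section 2, their convexity, and the reduction to few scales appear in [L5]. There the required gain comes from the assumed boundedness of $M$, which is what we have to prove. Modular estimates with integrable errors are used in [DHHR, GOR]. Lemma 11 is a variant of the concavity argument of [L4].

## 2. Good and bad cubes

We use the following standard facts [DHHR, §3.2], valid for any constant multiple of Lebesgue measure:

- $\|f\|_p\le1$ if and only if $\rho_p(f)\le1$;
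- $\rho_p(\lambda f)\ge\lambda\rho_p(f)$ for $\lambda\ge1$;
- the Fatou property, and Young's inequality $xy\le x^p+y^{p'}$;
- duality: $\frac12\|f\|_p\le\sup_{\|g\|_{p'}\le1}\int|fg|\le2\|f\|_p$.

Write $a=1/p$ and $a_Q=\langle a\rangle_Q=1/p_Q$. For $0<c<1$ and $u>0$, call $Q$ *$(c,u)$-good for $r$* if
$$\langle(cu^{1/r_Q})^r\rangle_Q\le u,$$
and *$(c,u)$-bad for $r$* otherwise. If no exponent is named, we mean $p$. Decreasing $c$ preserves goodness.

**Lemma 5.** (i) *The levels $u$ at which $Q$ is $(c,u)$-good form an interval containing $1$. Its intersection with $(0,1]$ is relatively closed.*

(ii) *If $Q$ is $(c,u)$-good, then $\langle u^{a_Q-a}\rangle_Q\le2/c$.*

(iii) *Let $Q$ be $(c,u)$-bad for $r\in\{p,p'\}$. Put $t_Q=u^{a_Q}$ if $r=p$, and $t_Q=u^{a_Q}/(2c)$ if $r=p'$. There is $f_Q\ge0$, supported in $Q$, such that*
$$\rho_p(f_Q)\le u|Q|,\qquad \langle f_Q\rangle_Q\ge t_Q,\qquad \rho_p(4c\,t_Q1_Q)\ge u|Q|.$$

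*Proof.* (i) For each $x$, the function $v\mapsto e^{-v}(ce^{va_Q})^{p(x)}$ is convex with values in $[0,\infty]$. It is at most $1$ at $v=0$ and is continuous for $v\le0$. Average over $Q$ and use dominated convergence.

(ii) Average Young's inequality $cu^{a_Q}u^{1-a}\le(cu^{a_Q})^p+u$ over $Q$.

(iii) If $r=p$, take $f_Q=u^a1_Q$ and use Jensen's inequality.

If $r=p'$, the function $cu^{1-a_Q}1_Q$ has norm greater than $1$ in $L^{p'(\cdot)}(dx/(u|Q|))$. Duality gives $f_Q$ with the first two properties. The third follows from Jensen's and Young's inequalities:
$$2u\le\langle 2u^{a_Q}u^{1-a}\rangle_Q\le\langle(2u^{a_Q})^p\rangle_Q+u.\qquad\square$$

Recall the $3^n$ shifted dyadic lattices. Their side lengths are powers of $2$, and every cube $Q$ lies in a cube of one of them of side at most $6\ell(Q)$. A *grid* $\mathcal D$ will mean one of these lattices, or the set of its cubes of side at most $1$. We write $M^{\mathcal D}$ and $\tau^{\mathcal D}_{r,c}$ when only cubes of $\mathcal D$ are used.

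Consider two conditions on a grid.

**(W)** There is $K$ such that $\|t1_G\|_p\le K\|f\|_p$ whenever $f\ge0$, $t>0$, and $G$ is a finite union of cubes $Q\in\mathcal D$ of the same size with $\langle f\rangle_Q\ge t$.

**(H)** There is $c_0\in(0,e^{-2}]$ such that, for both $r=p$ and $r=p'$:

- (H1) every $Q\in\mathcal D$ is $(c_0,1/|Q|)$-good for $r$;
- (H2) for $L>0$, the cubes of $\mathcal D$ of any one size that are $(c_0,e^{-L})$-bad for $r$ have total volume at most $(1+L)e^L$.

By Lemma 5(i), condition (H1) makes $Q$ good at all levels between $1$ and $1/|Q|$. Hence
$$\text{if $Q\in\mathcal D$ is $(c_0,u)$-bad and } u\le\max(1,|Q|^{-1}),\text{ then } u<\min(1,|Q|^{-1}).\tag{2.1}$$

**Lemma 6.** *(W) implies (H).*

*Proof.* Take $c_0=\min(e^{-2},1/(50K))$ and fix $r$ and $u$. Suppose that $G$ is a union of $(c_0,u)$-bad cubes of $\mathcal D$ of the same size, that $t\le t_Q\le et$ for all of them, and that $1/2\le u|G|\le1$. By Lemma 5(iii), $\|\sum f_Q\|_p\le1$ and $\rho_p(16ec_0t1_G)\ge2$. Thus $\|t1_G\|_p>1/(16ec_0)>K$, contradicting (W). So no such $G$ exists.

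Taking a single cube gives (H1).

Now let $u=e^{-L}<1$. Bad cubes have $u|Q|<1$ by (2.1). If those of one size with $t_Q\in[t,et]$ had total volume at least $1/u$, then $\lfloor 1/(u|Q|)\rfloor$ of them would form a set $G$ as above. Since at most $1+L$ intervals $[t,et]$ cover the possible values of $t_Q$, (H2) follows. $\square$

## 3. A modular inequality with logarithmic error

Assume (H) throughout Sections 3 and 4. Lemma 5(ii), applied to $p'$ at $u=1/|Q|$, gives
$$|\{x\in Q:a(x)\ge a_Q+\delta\}|\le\frac2{c_0}|Q|^{1+\delta}\qquad(Q\in\mathcal D,\ |Q|\le1,\ \delta>0).\tag{3.1}$$

**Lemma 7.** *Let $1\le\beta<\infty$ and $0<\theta\le1$. Let $G$ be a set of finite measure which is a union of cubes $R\in\mathcal D$ with $p_R\ge\beta$. Then, with an absolute constant $C_1$,*
$$\int_G(c_0\theta)^p\le\theta^\beta|G|+C_1\big(1+\beta\log(1/\theta)\big)^4 .$$

*Proof.* Let $v=e^{-L}<1$. We first show that $Q\in\mathcal D$ is $(c_0,v)$-good if $|Q|\le e^{-L(L+2)}$.

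By (3.1), the part of $Q$ where $a\ge a_Q+1/L$ has measure at most $2c_0^{-1}e^{-2}v|Q|$. On it, $(c_0v^{a_Q})^p\le c_0$. On the rest of $Q$ we have $(c_0v^{a_Q})^p\le(ec_0v^a)^p\le v/e$. Since $2e^{-2}+e^{-1}<1$, the cube is good.

Together with (2.1), this shows that $(c_0,v)$-bad cubes satisfy $e^{-L(L+2)}<|Q|<e^L$. So they have at most $C(1+L)^2$ sizes. By (H2), their union $B_v$ satisfies
$$|B_v|\le C\,(1+\log(1/v))^3/v .$$

By passing to maximal cubes we may assume that the cubes $R$ are disjoint. Put $u=\theta^\beta$, so that $\theta\le u^{a_R}$. Let $u_R$ be the supremum of the levels $v<1$ at which $R$ is $(c_0,v)$-bad, or $0$ if there are none. By Lemma 5(i), $R$ is good at $\max(u,u_R)$ and bad at every $v<u_R$. Therefore
$$\int_G(c_0\theta)^p\le\sum_R|R|\max(u,u_R)\le u|G|+\int_u^1|B_v|\,dv .$$
The bound for $|B_v|$ finishes the proof. $\square$

## 4. Removing the logarithmic loss

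**Proposition 8.** *There is an integer $S_0=S_0(n,c_0)$ with the following property. Let $T\ge1$ be an integer, and put*
$$c=e^{-S_0},\qquad t=e^{-T},\qquad S=S_0+T,\qquad s=ct=e^{-S}.$$
*Let $\mathcal F\subset\mathcal D$ be a finite family of disjoint cubes, each satisfying*
$$|Q|\,t^{p_Q}<m_Q:=\int_Qs^p .\tag{4.1}$$
*Then $m:=\sum_{Q\in\mathcal F}m_Q\le S^{-2}$.*

*Proof.* Constants $C$ depend only on $n$ and $c_0$. The integers $j,k$ below are at least $S$, and we freely use inequalities that hold once $S_0$ is large. In particular $ec\le c_0^{110}$, and $k^{S/k}\le S$ for $k\ge S$.

**Step 0: preparations.** By (4.1), each $Q\in\mathcal F$ has $p_Q<\infty$ and is $(c_0,t^{p_Q})$-bad. Thus $t\le|Q|^{-a_Q}$ by (2.1), and (H1) gives
$$m_Q\le\int_Q(c_0t)^p\le1.\tag{4.2}$$
If $m>2$, some subfamily has total mass in $(1,2]$. So it suffices to prove the proposition under the assumption $m\le2$.

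For $0<\theta\le e^{-2}$ the function $y\mapsto\theta^{1/y}$ is convex on $[0,1]$. Hence, for every cube $R$,
$$\theta^{p_R}\le\langle\theta^p\rangle_R.\tag{4.3}$$

Let $\mathcal F'\subset\mathcal F$ and $1\le\beta\le\min_{Q\in\mathcal F'}p_Q$. Let $G=G(\mathcal F',\beta)$ be the union of all $R\in\mathcal D$ that lie in a cube of $\mathcal F'$ and have $p_R<\beta$. By Lebesgue's differentiation theorem, $G$ contains almost every point of $\bigcup\mathcal F'$ at which $p<\beta$.

The maximal such cubes $R$ are proper subcubes of cubes of $\mathcal F'$. Their dyadic parents $\widehat R$ have $p_{\widehat R}\ge\beta$ and total volume at most $2^n|G|$. Applying (4.3) to the maximal cubes, and Lemma 7 to the union of their parents, we get
$$\theta^\beta|G|\le\int_G\theta^p\qquad(0<\theta\le e^{-2}),\tag{4.4}$$
$$\int_G(c_0\theta)^p\le2^n\theta^\beta|G|+C(S\beta)^4\qquad(s\le\theta\le1).\tag{4.5}$$

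For $k\ge S$, let $\Omega_k$ be the union of the cubes $Q\in\mathcal F$ with $k\le Sp_Q<k+1$, and put $m_k=\int_{\Omega_k}s^p$. Since $T\le S$, (4.1) gives
$$t^{k/S}|\Omega_k|\le e\,m_k.\tag{4.6}$$

**Step 1: points where $p$ is not much smaller than $p_Q$.** Let
$$N_k=\{x\in\Omega_k:Sp(x)\ge k-2k^{3/4}\},\qquad\lambda=k^{9S/k}\in[1,S^9].$$
Apply Lemma 7 to $\Omega_k$, with $\beta=k/S$ and $\theta=\lambda s/c_0\in[s,1]$. By (4.6),
$$\int_{\Omega_k}(\lambda s)^p\le k^9\,\frac{ec}{c_0}\,m_k+Ck^4 .$$
On $N_k$ we have $(\lambda s)^p\ge k^{9-18k^{-1/4}}s^p\ge\frac12k^9s^p$. Summing over $k$ gives
$$\sum_k\int_{N_k}s^p\le \frac m2+CS^{-4}.\tag{4.7}$$

Every remaining point of $\bigcup\mathcal F$ belongs to one of the sets
$$E_j=\Big\{x\in\bigcup_{k\ge j+j^{3/4}}\Omega_k:\ j-1\le Sp(x)<j\Big\},\qquad j>S.$$
We shall prove that
$$|E_j|\le j^{-5}e^j.\tag{4.8}$$
This gives $\int_{E_j}s^p\le ej^{-5}$. With (4.7) it yields $m\le m/2+CS^{-4}$, and so $m\le S^{-2}$.

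Fix $j$ and put $\alpha=j/S$. Then $s^\alpha=e^{-j}$, and $p<\alpha$ on $E_j$.

**Step 2: proof of (4.8) when $c_0^{-4\alpha}\le j$.** Suppose that (4.8) fails. Put $J=\lfloor j+j^{3/4}\rfloor$ and $\mathcal F'=\{Q\in\mathcal F:Sp_Q\ge J\}$. Let $\sigma=j^{10/\alpha}s$, so that $s\le\sigma\le S^{10}s\le e^{-S/2}$. For integers $j\le i\le J$ define
$$G_i=G(\mathcal F',i/S),\qquad y_i=\sigma^{i/S}|G_i|,\qquad Y_i=\sum_{l=j}^iy_l,\qquad I_i=\int_{G_i}\sigma^p .$$
The sets $G_i$ increase and contain $E_j$ up to a null set. By (4.4),
$$I_i\ge y_j\ge\sigma^\alpha|E_j|>j^5 .$$
Apply (4.5) with $\theta=\sigma/c_0$. Since $c_0^{-i/S}\le c_0^{-2\alpha}\le j^{1/2}$, we obtain $I_i\le2^nj^{1/2}y_i+Cj^4$. The last term can be absorbed, so
$$I_i\le2^{n+1}j^{1/2}y_i.\tag{4.9}$$

Next we bound $Y_i$ by $I_i$. Given $x\in G_i$, let $l\ge j$ be the least index with $x\in G_l$. Then $x$ lies in a cube $R\subset G_i$ of $\mathcal D$ with $p_R<l/S$. Using $\sigma^{1/S}\le e^{-1/2}$, and (4.3) with $\theta=\sigma^{1/2}$, we get
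$$\sum_{l'=j}^i\sigma^{l'/S}1_{G_{l'}}(x)\le3\sigma^{l/S}\le3\big(M^{\mathcal D}(\sigma^{p/2}1_{G_i})(x)\big)^2 .$$
The dyadic maximal operator has norm at most $2$ on $L^2$, so integration gives $Y_i\le12I_i$. By (4.9),
$$Y_i\le Dy_i,\qquad D=24\cdot2^nj^{1/2}.$$
Thus $Y_{i-1}=Y_i-y_i\le(1-1/D)Y_i$ for $j<i\le J$. Since $Y_j\ge1$, it follows that $Y_J\ge e^{(J-j)/D}$.

On the other hand, (4.4) with $\theta=s$ gives $y_J\le j^{20}m\le2j^{20}$. Hence
$$e^{(J-j)/D}\le Y_J\le 2Dj^{20}.$$
This is impossible for large $j$, because $(J-j)/D\ge j^{1/4}/C$.

**Step 3: proof of (4.8) when $c_0^{-4\alpha}>j$.** Put $\theta_0=c_0^2t/e$. It suffices to show that
$$|E_j|\le j^{22}\theta_0^{-\alpha},\tag{4.10}$$
since then
$$e^{-j}|E_j|\le j^{22}(ec/c_0^2)^\alpha\le j^{22}c_0^{108\alpha}\le j^{-5}.$$
We split $\mathcal F$ into three classes and estimate the part of $E_j$ in each.

*Class 1: $p_Q\le j^3$.* These cubes lie in sets $\Omega_k$ with $k\le j^4$. By Lemma 7 with $\theta=t$, and (4.6),
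$$\sum_{k\le j^4}\int_{\Omega_k}(c_0t)^p\le\sum_{k\le j^4}(em_k+Ck^4)\le j^{21}.$$
Since $(c_0t)^p\ge\theta_0^\alpha$ on $E_j$, this class contributes at most $j^{21}\theta_0^{-\alpha}$ to $|E_j|$.

*Class 2: $p_Q>j^3$ and $m_Q\ge e^{-j^3}$.* Call this class $\mathcal F'$, and put $\beta=j^3$ and $G=G(\mathcal F',\beta)$. The class has at most $2e^\beta$ cubes. So (4.4) and (4.2) give $(c_0t)^\beta|G|\le2e^\beta$. Now (4.5) with $\theta=c_0t/e$ yields
$$\int_G\theta_0^p\le2^{n+1}+Cj^{16}\le j^{21}.$$
The set $G$ covers almost all of $E_j\cap\bigcup\mathcal F'$. So this class also contributes at most $j^{21}\theta_0^{-\alpha}$.

*Class 3: $p_Q>j^3$ and $m_Q<e^{-j^3}$.* Call this class $\mathcal F'$, and put $G=G(\mathcal F',2\alpha)$. By (4.4), $|G|\le2e^{2j}$. By (4.3), each maximal cube $R$ in the definition of $G$ satisfies $e^{-2j}|R|\le\int_Rs^p<e^{-j^3}$. Its parent therefore has $|\widehat R|\le e^{-j^3/2}$.

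On $E_j\cap\widehat R$ we have $a-a_{\widehat R}\ge1/(2\alpha)\ge1/(2j)$. So (3.1) gives $|E_j\cap\widehat R|\le Ce^{-j^2/4}|R|$. Summing over $R$, this class contributes at most $Ce^{2j-j^2/4}\le1$.

Adding the three contributions proves (4.10). $\square$

**Corollary 9.** *Under (H), with $c=e^{-S_0}$, we have $\|\tau^{\mathcal D}_{r,c}\|_r\le e/c$ for $r=p$ and $r=p'$.*

*Proof.* Condition (H) is symmetric in $p$ and $p'$, so let $r=p$. Let $U_T$ be the union of all $Q\in\mathcal D$ satisfying (4.1). Every finite union of such cubes is a disjoint union of some of them. So Proposition 8 gives $\int_{U_T}(ce^{-T})^p\le(S_0+T)^{-2}$.

Suppose that $Q\in\mathcal D$ is $(c,u)$-bad and $u\le1/|Q|$. Then $p_Q<\infty$, and $u<1$ by (2.1). Choose $T\ge1$ with $e^{-T}\le u^{a_Q}<e^{1-T}$. By Lemma 5(i), $Q$ is also bad at the level $e^{-Tp_Q}\le u$. This is (4.1), so $Q\subset U_T$.

Hence $\tau^{\mathcal D}_{p,c}\le\sup_Te^{1-T}1_{U_T}$, and $\rho_p(c\,\tau^{\mathcal D}_{p,c}/e)\le\sum_{T\ge1}(S_0+T)^{-2}\le1$. $\square$

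## 5. From the test to maximal inequalities

**Lemma 10.** *Assume (f). Let $\mathcal F$ be any finite family of cubes. Let $(E_Q)$ and $(F_Q)$ each be a family of pairwise disjoint measurable sets, with $E_Q,F_Q\subset Q$. Then, for $f,g\ge0$,*
$$\sum_{Q\in\mathcal F}\frac1{|Q|}\int_{F_Q}f\int_{E_Q}g\le C\|f\|_p\|g\|_{p'}.$$
*If (f) is assumed only for $\tau^{\mathcal D}$, the same holds for $\mathcal F\subset\mathcal D$.*

*Proof.* Decreasing $c$ does not increase $\tau_{r,c}$. So we may assume that $h=(c\tau_{p,c})^p+(c\tau_{p',c})^{p'}$ has integral at most $1$.

If $0<u\le1/|Q|$, then either $Q$ is $(c,u)$-good for $r$, or $u^{1/r_Q}\le\tau_{r,c}$ on $Q$. In both cases
$$\int_E(cu^{1/r_Q})^r\le u|Q|+\int_Eh\qquad(E\subset Q,\ r\in\{p,p'\}).\tag{5.1}$$

Let $\|f\|_p,\|g\|_{p'}\le1$. Define $u=u(Q)>0$ by
$$5u|Q|=\int_{F_Q}(f^p+h)+\int_{E_Q}(g^{p'}+h)+\frac1{\#\mathcal F}.$$
Then $\sum_Qu(Q)|Q|\le1$. Young's inequality and (5.1) give
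$$cu^{a_Q}\int_{E_Q}g\le6u|Q|,\qquad cu^{1-a_Q}\int_{F_Q}f\le6u|Q|.$$
Multiplying these, the term of $Q$ is at most $36c^{-2}u|Q|$. Now sum over $Q$. $\square$

**Lemma 11.** *If (H) holds and $p_->1$, then $M^{\mathcal D}$ is bounded on $L^{p(\cdot)}$.*

*Proof.* Put $q=p'$, so $q_+<\infty$. Let $f\ge0$. By the Fatou property, it suffices to bound the maximal function $M^{\mathcal C}f$ over a finite family $\mathcal C\subset\mathcal D$.

Select principal cubes $\mathcal P\subset\mathcal C$ as follows. Generation $0$ consists of the maximal cubes of $\mathcal C$. The children of $Q\in\mathcal P$ are the maximal cubes $R\in\mathcal C$ with $R\subset Q$ and $\langle f\rangle_R>2\langle f\rangle_Q$. Let $E_Q$ be $Q$ minus its children. The sets $E_Q$ are disjoint, $|E_Q|\ge|Q|/2$, and
$$M^{\mathcal C}f\le2\sum_{Q\in\mathcal P}\langle f\rangle_Q1_{E_Q}.$$

For a nonnegative sequence $x=(x_Q)_{Q\in\mathcal P}$, put $Fx=\sum x_Q1_{E_Q}$ and $x^*=\max x_Q1_Q$. Apply Lemma 10 with disjoint sets $F_Q$ on which this maximum is attained. By duality, there is $K$ such that
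$$\|x^*\|_q\le K\|g\|_q\qquad\text{if } g\ge0\text{ and } x_Q=|Q|^{-1}\textstyle\int_{E_Q}g.\tag{5.2}$$
Taking $g=Fx$ shows that $\|x^*\|_q\le2K\|Fx\|_q$ for every $x$.

Define $(\pi x)_Q$ to be the value of $x$ at the parent of $Q$ in $\mathcal P$, and $0$ on generation $0$. Then $\sum_Qx_Q1_Q=\sum_{l\ge0}F\pi^lx$. Also $F\pi^lx\le x^*$, so
$$\|F\pi^lx\|_q\le2K\|Fx\|_q\qquad(l\ge0).\tag{5.3}$$

Choose an integer $N$ with $4K^2N^{-1/q_+}\le1/2$. Suppose that $x$ is supported on the generations in one residue class modulo $N$. The functions $F\pi^lx$, $0\le l<N$, have disjoint supports and are bounded by $x^*$. By additivity of the modular, one of them has norm at most $N^{-1/q_+}\|x^*\|_q$. Applying (5.3) to that $\pi^lx$ gives
$$\|F\pi^Nx\|_q\le4K^2N^{-1/q_+}\|Fx\|_q\le\tfrac12\|Fx\|_q.$$
The sequence $\pi^Nx$ is supported on the same residue class. Iterating and using (5.3), we get $\sum_l\|F\pi^lx\|_q\le4KN\|Fx\|_q$.

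Splitting a general $x$ into $N$ classes yields $\|\sum x_Q1_Q\|_q\le4KN^2\|x^*\|_q$. For $g$ and $x$ as in (5.2), therefore,
$$\int g\,M^{\mathcal C}f\le2\int f\sum_Qx_Q1_Q\le16K^2N^2\|f\|_p\|g\|_q .$$
Duality completes the proof. $\square$

## 6. Proofs of Theorem 1 and Corollary 2

**(c) implies (a) and (d).** The second implication is trivial. For the first, $\{Mf>t\}$ is covered by the $3^n$ sets $\{M^{\mathcal D}f>6^{-n}t\}$. Each is an increasing union of finite disjoint unions of cubes on which $\langle|f|\rangle_Q>6^{-n}t$. Apply (c) and the Fatou property.

**(d) implies (b).** By the Fatou property, (d) extends to tilings of $\mathbb R^n$ by cubes of side $\ell$. Averaging over the translates of the standard tiling gives convolution with $\ell^{-n}\prod_i(1-|x_i|/\ell)_+$. So averages over balls of fixed radius are bounded uniformly in the radius. The majorant of $\varphi$ is an integrable superposition of such averaging kernels.

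**(d) implies (e).** Suppose that all cubes of the family $\mathcal F$ are $(c,1/V)$-bad for $r$. With $f=\sum f_Q$ from Lemma 5(iii), we have $\|f\|_p\le1$ and $\rho_p(8cA_{\mathcal F}f)\ge2$. For small $c$ this contradicts (d).

**Each of (a), (b), (e) implies (H) for every grid.** Assume (e). Single cubes give (H1). If equal cubes that are bad at a level $u<1$ had finite total volume $V\ge1/u$, they would all be bad at $1/V$ by Lemma 5(i). This contradicts (e), so (H2) holds.

By Lemma 6, in the other two cases it suffices to prove (W). This is immediate from (a).

Assume (b). Choose a power of two $\delta$ such that
$$|\varphi(\pm z+y)-\varphi(\pm z)|\le\tfrac12|\varphi(\pm z)|\qquad(y\in[-\delta,\delta]^n).$$
Let $\mathcal F$ consist of disjoint cubes of side $2^{-j}\delta$, and put $Q^+=Q+2^{-j}z$. With independent random signs $\varepsilon_Q$,
$$\sum_Q1_{Q^+}\,\varphi_j*(f1_Q)=\mathbb E\Big[\Big(\sum_Q\varepsilon_Q1_{Q^+}\Big)\,\varphi_j*\Big(\sum_Q\varepsilon_Qf1_Q\Big)\Big].$$
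This function has norm at most $C\|f\|_p$. For $f\ge0$, its modulus is at least $\frac12|\varphi(z)|\delta^ng$, where $g=\sum\langle f\rangle_Q1_{Q^+}$. Thus $\|g\|_p\le C\|f\|_p$.

Repeating the argument with $g$, the cubes $Q^+$ and the point $-z$ gives $\|A_{\mathcal F}f\|_p\le C\|g\|_p$. Hence (W) holds.

**(H) for every grid implies (f).** Take $c$ from Corollary 9, and put $\kappa=6^n$, $B=e^{4\kappa/c}$ and $c'=c/(\kappa B)$. Given a cube $Q$, choose a lattice $\mathcal D$ and $P\in\mathcal D$ with $Q\subset P$ and $|P|\le\kappa|Q|$.

Suppose that $P$ is $(c,v)$-good. The function $g=(a_P-a)\log v$ has mean zero on $P$, and $\langle e^g\rangle_P\le2/c$ by Lemma 5(ii). So $\langle|g|\rangle_P\le4/c$ and $|\langle g\rangle_Q|\le4\kappa/c$. Consequently
$$v^{a_Q}\le Bv^{a_P}.\tag{6.1}$$

Now let $Q$ be $(c',u)$-bad with $u\le1/|Q|$, and put $v=u/\kappa\le1/|P|$. If $P$ were $(c,v)$-good, (6.1) would give
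$$\langle(c'u^{a_Q})^p\rangle_Q\le\langle(cv^{a_P})^p\rangle_Q\le\kappa v=u.$$
So $P$ is $(c,v)$-bad, and $v<1$ by (2.1).

Let $v_*$ be the supremum of the levels below $1$ at which $P$ is bad with constant $c$. Then $v\le v_*\le1/|P|$, and $P$ is $(c,v_*)$-good. By (6.1), on $Q$ we have
$$u^{a_Q}\le\kappa v_*^{a_Q}\le\kappa Bv_*^{a_P}\le\kappa B\,\tau^{\mathcal D}_{p,c}.$$
Hence $\tau_{p,c'}\le\kappa B\sum_{\mathcal D}\tau_{p,c}^{\mathcal D}\in L^{p(\cdot)}$. The same argument applies to $p'$.

**(f) implies (c).** Take $E_Q=F_Q=Q$ in Lemma 10 and use duality.

This proves that (a)–(f) are equivalent. If they hold and $p_->1$, then Lemma 11 and $M\le6^n\sum_{\mathcal D}M^{\mathcal D}$ show that $M$ is bounded. Conversely, boundedness of $M$ implies (a), and it implies $p_->1$ by [DHHR, Theorem 4.7.1]. $\square$

*Proof of Corollary 2.* Part (i) is contained in the theorem. For (ii), condition (f) is symmetric in $p$ and $p'$. Condition (c) passes from $p$ to $\gamma p$ because $|A_{\mathcal F}f|^\gamma\le A_{\mathcal F}(|f|^\gamma)$.

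In (iii), $M$ is bounded on both $L^{p(\cdot)}$ and $L^{p'(\cdot)}$. Rubio de Francia extrapolation [CFMP] then transfers to $L^{p(\cdot)}$ the inequalities valid on $L^2(v)$ for all $v\in A_2$. These include the Littlewood–Paley and Calderón–Zygmund inequalities. $\square$

## 7. Proof of Theorem 3

Assume (1.1). A sequence with a single nonzero term $f$ has mixed norm $\|f\|_p$ [AH, Example 3.4]. So $\|\eta_{j,m}*f\|_p\le C\|f\|_p$ for all $j\ge0$. This gives (W) for the grids of cubes of side at most $1$. By Lemmas 6 and 11, the maximal operator over all cubes of side at most $1/6$ is bounded.

For larger cubes $Q\ni x$,
$$(1+\ell(Q))^{n-m}\langle|f|\rangle_Q\le C\,\eta_{0,m}*|f|(x).$$
Thus $M_{m-n}$ is bounded.

Conversely, let $M_N$ be bounded and take $m>n+N+1$. Splitting into dyadic annuli gives $\eta_{j,m-1}*|f|\le CM_Nf$ for $j\ge0$.

Let $(f_j)$ have modular at most $1$. Choose $\lambda_j>0$ with $\sum\lambda_j\le2$ and $\|\lambda_j^{-1/q}f_j\|_p\le1$, and put $\mu_j=\lambda_j+(j+1)^{-2}$. Then $\sum\mu_j\le4$ and $|\log\mu_j|\le2\log(j+2)$. We have
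$$\mu_j^{1/q(y)-1/q(x)}\le C(1+2^j|x-y|).$$
Indeed, for $|x-y|\le2^{-j/2}$ the left side is bounded, by the assumption on $q$. Otherwise it is at most $(j+2)^{2/q_-}\le C2^{j/2}$. It follows that
$$\|(\mu_j/4)^{-1/q}\,\eta_{j,m}*f_j\|_p\le C\|M_N(\mu_j^{-1/q}f_j)\|_p\le C .$$
Since $\sum\mu_j/4\le1$, this proves (1.1). $\square$

## 8. Proof of Theorem 4

For $j\ge16$, let $B_j$ be the unit ball centred at $z_j=(4^j,0,\dots,0)$. On $B_j$ put
$$d(x)=\max\Big\{|x-z_j|,\frac1{\log j}\Big\},\qquad p(x)=2+\frac{\log d(x)}{4\log j}.$$
Elsewhere put $d=1$ and $p=2$. Define $w>0$ by $w^2=d^{-n+1/16}$.

The exponent $p$ is Lipschitz and takes values in $[3/2,2]$. On $B_j$ we have $2-p\le\log\log j/\log j$, so $w^p\approx w^2$.

Near each $B_j$, the powers of $d$ are truncated power weights, and truncation preserves the classical Muckenhoupt classes. So, uniformly over cubes of side less than $1$, the weight $w^2$ satisfies the $A_2$ condition, and $d^\nu$ satisfies the $A_{3/2}$ condition for $|\nu|\le1/4$.

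**$M$ is bounded on $L^{p(\cdot)}$.** We verify condition (d) of Theorem 1. Let $f\ge0$ with $\rho_p(f)\le1$, and let the cubes of $\mathcal F$ have side $\ell$.

Suppose that $\ell\ge1$. Since $\|f1_{\{f>1\}}\|_{L^1}\le1$ and $\|f1_{\{f\le1\}}\|_{L^2}\le1$, we have $\|A_{\mathcal F}f\|_{L^2}\le2$. Considering $y\ge1/j$ and $y<1/j$ separately shows that
$$y^{p(x)}\le d(x)^{-1/4}y^2+j^{-3/2}\qquad(x\in B_j,\ y\ge0).$$
Since $\langle d^{-1/4}\rangle_Q\le C$, it follows that $\rho_p(A_{\mathcal F}f)\le C$.

Suppose that $\ell<1$. Cubes meeting no $B_j$ are handled by Jensen's inequality. Let $Q$ meet $B_j$, and put $t=\langle f\rangle_Q\le2/|Q|$. If $t<1/j$, then $\int_Qt^p\le j^{-3/2}|Q|$, and these terms have bounded sum.

If $t\ge1/j$, the weight $t^{p(\cdot)}$ satisfies the $A_{3/2}$ condition on $Q$ with a uniform constant. For $t\le j$ it equals $t^2d^\nu$ with $|\nu|\le1/4$. For $j<t\le2/|Q|$ it is comparable to a constant on $Q$, because $p$ is Lipschitz. Since $\langle(f/t)1_{\{f>t/2\}}\rangle_Q\ge1/2$, we get
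$$\int_Qt^p\le C\int_{Q\cap\{f>t/2\}}(f/t)^{3/2}\,t^p\le C\int_Qf^p .$$
So again $\rho_p(A_{\mathcal F}f)\le C$.

**$w\in A_{p(\cdot)}$.** Suppose that $\ell(Q)\ge1$. Since $w\ge1$ and $p'\ge2$, we have $\|w^{-1}1_Q\|_{p'}\le|Q|^{1/2}$. The cube meets at most $C\log(2+|Q|)$ of the balls, and $\int_{B_j}w^2\le C$. Therefore
$$\rho_p(|Q|^{-1/2}w1_Q)\le1+C|Q|^{-3/4}\log(2+|Q|)\le C,$$
which gives the required bound.

Suppose that $\ell(Q)<1$. We may assume that $Q$ meets some $B_j$. If $\ell(Q)\le1/\log j$, then $w$ is comparable to a constant on $Q$, and the unweighted Muckenhoupt condition applies.

Otherwise, normalize $w1_Q$ and $w^{-1}1_Q$ in $L^2$. On $Q$ their logarithms are $O(\log\log j)$, while $|p-2|$ and $|p'-2|$ are $O(\log\log j/\log j)$. Hence $\|w1_Q\|_p\approx\|w1_Q\|_{L^2}$ and $\|w^{-1}1_Q\|_{p'}\approx\|w^{-1}1_Q\|_{L^2}$. The $A_2$ condition for $w^2$ gives the required bound.

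**The weighted weak type inequality fails.** For $N\ge16$ let
$$f_N=N^{-1/2}\sum_{N\le j<2N}1_{2B_j\setminus B_j}.$$
On its support $p=2$ and $w=1$, so $\|wf_N\|_p\le C$. For $N\le j<2N$, on $B_j$ we have $Mf_N\ge N^{-1/2}/C$ and $N^{(2-p)/2}\ge d^{-1/16}$. Therefore
$$\sum_{N\le j<2N}\int_{B_j}(N^{-1/2}w)^p\ge\frac1{CN}\sum_{N\le j<2N}\int_{B_j}d^{-n}\ge\frac{\log\log N}{C}.$$
This tends to infinity with $N$. Since $p$ is bounded, so does the corresponding norm. $\square$
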